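\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}

\title{An elementary Toeplitz system without partial rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives an elementary proof of the theorem of Bruin, Karpel, Oprocha and Radinger that a Toeplitz system can have zero entropy and fail to be partially rigid for every invariant measure. We build such a system from explicit substitutions, whose words list the values of the maps $i\mapsto a/i+b$ modulo a prime. The failure of partial rigidity comes down to the fact that a quadratic equation has at most two roots. The example is also uniquely ergodic and has word complexity $n^{1+o(1)}$.
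\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns partial rigidity of Toeplitz systems. A measure-preserving system is partially rigid if, along some sequence of times, a fixed positive proportion of every measurable set returns to that set. The property was studied by Friedman \cite{Fr} as a weak form of the rigidity of Furstenberg and Weiss \cite{FW}. Recent work on it for subshifts includes \cite{Cr}, \cite{DMR}, \cite{BKOR} and \cite{Ra}.

Regular Toeplitz systems are measurably isomorphic to odometers (see \cite{Do}), so they are rigid. Measures of positive entropy, on the other hand, are never partially rigid. Bruin, Karpel, Oprocha and Radinger \cite[Corollary~3.7]{BKOR} showed that entropy is not the only obstruction: \emph{there is a Toeplitz system of zero entropy none of whose invariant measures is partially rigid}. This is the result of their paper that we reprove. Their argument starts from a mixing transformation of zero entropy and takes a uniquely ergodic symbolic model of it, using the Jewett--Krieger theorem. It then applies Williams' construction \cite{Wi}, represents the resulting Toeplitz system as a skew product \cite[Section~14]{Do}, and identifies the invariant measures by a disjointness argument. One can also obtain the result by applying the Toeplitz realization theorem of Downarowicz and Lacroix \cite{DL} to the product of an odometer and a mixing transformation of zero entropy. Both routes need a mixing example and a general realization theorem.

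Our proof needs neither, and it does not require identifying the invariant measures. Beyond the definitions, its only input is Bertrand's postulate. We use substitutions of prime lengths $q_0,q_1,\dots$ whose words all have the same middle letter, which makes the limit sequence Toeplitz. Two different words, or two different shifts of one word, agree in at most two places. Level $k$ therefore adds at most $4/q_k$ to the probability of seeing the same letter at two given positions, and these contributions are summable. The entropy is zero because the alphabets are small compared with the lengths of the blocks.

Several ingredients are known. Building a subshift from nested families of blocks is classical \cite{HK}, \cite{Gr}. Words of the form $a/i$ modulo a prime were used for their few coincidences in the design of frequency-hop codes \cite{MT}; see also \cite{MM}. Donoso, Maass and Radi\'c \cite[Theorem~7.1]{DMR} expressed the best partial rigidity constant of a recognizable constant-length $\mathcal S$-adic subshift through the coincidence probabilities that we estimate. We need only the easy inequality in their formula, and we prove it where it is used. Radi\'c \cite{Ra} combined that formula with a recursion on the digits of the shift to obtain substitution subshifts with arbitrarily small positive constants. What we add is a sequence of substitutions for which the constant is zero while the system is Toeplitz and has zero entropy.

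Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:main} contains the construction and the whole proof, ending with the main result, Theorem~\ref{thm:main}. Section~\ref{sec:further} collects complements that the proof does not use, among them unique ergodicity. Section~\ref{sec:open} lists two questions.

\section{Preliminaries}\label{sec:prelim}

All measures are probability measures, and invariant measures are not assumed to be ergodic. We write $\F_q$ for the field of integers modulo a prime $q$. For an odd number $p\ge1$ we put
\[
I_p=\{i\in\Z: |i|<p/2\},
\]
so that every integer has a unique expression $pj+i$ with $j\in\Z$ and $i\in I_p$.

\subsection{Partial rigidity}

\begin{dfn}
A measure-preserving system $(X,T,\mu)$ is \emph{partially rigid} if for some $\alpha>0$ and some integers $s_t\to\infty$, every measurable set $C$ satisfies
\begin{equation}\label{eq:pr}
\liminf_{t\to\infty}\mu(C\cap T^{-s_t}C)\ge\alpha\,\mu(C).
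\end{equation}
\end{dfn}

\subsection{Subshifts and Toeplitz sequences}

For a finite alphabet $\A$, the shift on $\A^\Z$ is given by $\sigma(x)_i=x_{i+1}$. A \emph{subshift} is a nonempty closed set $X\subset\A^\Z$ with $\sigma X=X$. For a word $w$ of length $|w|$, the cylinder $[w]$ consists of the points $x\in X$ with $x_0\cdots x_{|w|-1}=w$. If $P(n)$ is the number of words of length $n$ occurring in $X$, then the topological entropy of $X$ is $\lim_n\frac1n\log P(n)$. This limit exists by subadditivity.

\begin{dfn}
A position $m\in\Z$ is \emph{periodic} in $\omega\in\A^\Z$ if there is $r\ge1$ such that $\omega_{m+tr}=\omega_m$ for all $t\in\Z$. If all positions are periodic but $\omega$ is not a periodic sequence, then $\omega$ is a \emph{Toeplitz sequence} and its orbit closure is a \emph{Toeplitz system}.
\end{dfn}

\section{A Toeplitz system which is not partially rigid}\label{sec:main}

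\subsection{The construction}

Bertrand's postulate says that there is a prime strictly between $m$ and $2m$ for every integer $m\ge2$. For $k\ge0$, choose a prime $q_k$ and define an alphabet $\A_k$ by
\[
2^{k+2}<q_k<2^{k+3},\qquad \A_k=\F_{q_k}\cup\{\infty\}.
\]
Since $|\A_{k+1}|\le2^{k+4}\le4^{k+2}\le q_k(q_k-1)$, we can assign to the letters $u\in\A_{k+1}$ distinct pairs $(a_u,b_u)\in\F_{q_k}\times\F_{q_k}$ with $a_u\ne0$. Any such assignment will do. Define a $q_k$-periodic map $W_u\colon\Z\to\A_k$ by
\[
W_u(i)=\begin{cases}
a_u/i+b_u\in\F_{q_k}&\text{if }q_k\nmid i,\\
\infty&\text{if }q_k\mid i.
\end{cases}
\]
The level $k$ is left out of this notation.

\begin{lem}\label{lem:two}
Let $u,v\in\A_{k+1}$ and $n\in\Z$. If $u\ne v$ or $q_k\nmid n$, then $W_u(i)=W_v(i+n)$ for at most two $i\in I_{q_k}$.
\end{lem}

\begin{proof}
Every solution $i$ satisfies
\[
(b_u-b_v)\,i(i+n)+a_u(i+n)-a_v\,i=0\quad\text{in }\F_{q_k}.
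\]
If the common value is finite, this follows by clearing denominators. If it is $\infty$, then $i$ and $i+n$ are both zero in $\F_{q_k}$. The left side is a polynomial in $i$ of degree at most two. It is the zero polynomial only if $b_u=b_v$, $a_u=a_v$ and $a_un=0$, that is, only if $u=v$ and $q_k\mid n$.
\end{proof}

The substitution $\theta_k\colon\A_{k+1}^\Z\to\A_k^\Z$ replaces each letter $u$ by one period of $W_u$:
\[
\theta_k(y)_{q_kj+i}=W_{y_j}(i)\qquad(j\in\Z,\ i\in I_{q_k}).
\]
We call the positions $q_kj+I_{q_k}$ the \emph{$j$-th block}. The map $\theta_k$ is continuous and satisfies $\theta_k\circ\sigma=\sigma^{q_k}\circ\theta_k$. It is injective by Lemma~\ref{lem:two} with $n=0$.

\begin{ex}
If $q_0=5$, the pairs $(1,0)$ and $(2,1)$ give the words $2\,4\,\infty\,1\,3$ and $0\,4\,\infty\,3\,2$.
\end{ex}

\begin{lem}\label{lem:omega}
There are sequences $\omega^k\in\A_k^\Z$, $k\ge0$, such that $\omega^k=\theta_k(\omega^{k+1})$. Every position of every $\omega^k$ is periodic.
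\end{lem}

\begin{proof}
Put $\omega^k_0=\infty$ for all $k$. If $m=q_kj+i\ne0$ with $i\in I_{q_k}$, then $|j|<|m|$. So the formula
\[
\omega^k_m=W_u(i),\qquad u=\omega^{k+1}_j,
\]
defines $\omega^k_m$ by recursion on $|m|$, for all $k$ at once. The formula also holds for $m=0$, so $\omega^k=\theta_k(\omega^{k+1})$.

Position $0$ has period $q_k$ in $\omega^k$. If position $j$ has period $r$ in $\omega^{k+1}$, then position $q_kj+i$ has period $q_kr$ in $\omega^k$. Induction on $|m|$ shows that every position $m$ is periodic.
\end{proof}

Let $X_k$ be the orbit closure of $\omega^k$. Our example is $X=X_0$.

\subsection{Towers and coincidences}

\begin{lem}\label{lem:tower}
The sets $\sigma^i\theta_k(X_{k+1})$, $i\in I_{q_k}$, partition $X_k$. If $\mu_k$ is an invariant measure on $X_k$, then $\mu_{k+1}(B)=q_k\,\mu_k(\theta_kB)$ defines an invariant measure on $X_{k+1}$, and for every Borel set $E\subset X_k$,
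\begin{equation}\label{eq:avg}
\mu_k(E)=\frac1{q_k}\int\bigl|\{i\in I_{q_k}:\sigma^i\theta_k(y)\in E\}\bigr|\,d\mu_{k+1}(y).
\end{equation}
\end{lem}

\begin{proof}
The set $\theta_k(X_{k+1})$ is the closure of the $\sigma^{q_k}$-orbit of $\omega^k$, so its $q_k$ shifts cover $X_k$. They are disjoint, because a point of $\sigma^i\theta_k(X_{k+1})$ carries the letter $\infty$ exactly at the positions congruent to $-i$ modulo $q_k$. Hence each of them has measure $1/q_k$. Since $\theta_k$ is a homeomorphism onto its image and carries $\sigma$ to $\sigma^{q_k}$, the measure $\mu_{k+1}$ is an invariant probability measure. Finally,
\[
\mu_k\bigl(E\cap\sigma^i\theta_k(X_{k+1})\bigr)=\frac1{q_k}\,\mu_{k+1}\{y:\sigma^i\theta_k(y)\in E\},
\]
and summing over $i$ gives \eqref{eq:avg}.
\end{proof}

Fix any invariant measure $\mu=\mu_0$ on $X$, and let $\mu_1,\mu_2,\dots$ be the measures given by Lemma~\ref{lem:tower}. For $k\ge1$ put
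\[
p_k=q_0\cdots q_{k-1},\qquad\Theta_k=\theta_0\circ\dots\circ\theta_{k-1}.
\]
The injective map $\Theta_k$ replaces each letter $y_j$ by a word of length $p_k$, placed at the positions $p_kj+I_{p_k}$. It satisfies $\Theta_k\circ\sigma=\sigma^{p_k}\circ\Theta_k$. Iterating Lemma~\ref{lem:tower} gives
\begin{equation}\label{eq:tower}
X=\bigsqcup_{i\in I_{p_k}}\sigma^i\Theta_k(X_k),\qquad
\mu(\Theta_kB)=\frac{\mu_k(B)}{p_k}\quad\text{for Borel }B\subset X_k.
\end{equation}

The next estimate is the main step. It is uniform in the shift $n$.

\begin{prop}\label{prop:key}
For all $k\ge0$ and $n\ge1$ we have $\mu_k\{x:x_0=x_n\}\le2^{1-k}$.
\end{prop}

\begin{proof}
We use induction on $n$, for all $k$ at once. Write $q=q_k$, so that $4/q<2^{-k}$. By \eqref{eq:avg},
\[
\mu_k\{x:x_0=x_n\}=\frac1q\int N\,d\mu_{k+1},\qquad
N(y)=\bigl|\{i\in I_q:\theta_k(y)_i=\theta_k(y)_{i+n}\}\bigr|.
\]
The condition on $i$ reads $W_{y_0}(i)=W_{y_j}(i+n)$, where $j$ is the index of the block containing $i+n$.

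Suppose that $q\nmid n$; this includes the case $n=1$. The interval $n+I_q$ meets two blocks, and by Lemma~\ref{lem:two} each accounts for at most two solutions. So $N\le4$, and the measure is at most $4/q<2^{-k}$.

Suppose that $n=qm$. Then $j=m$ for every $i\in I_q$. Lemma~\ref{lem:two} gives $N(y)\le2$ if $y_0\ne y_m$, and $N(y)\le q$ in any case. Since $1\le m<n$, the induction hypothesis yields
\[
\mu_k\{x:x_0=x_n\}\le\frac2q+\mu_{k+1}\{y:y_0=y_m\}\le2^{-k}+2^{-k}.\qedhere
\]
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
The subshift $(X,\sigma)$ is a Toeplitz system with zero topological entropy, and none of its invariant measures is partially rigid.
\end{thm}

\begin{proof}
Let $\mu$ be an invariant measure and fix $k\ge1$. The sets $C_u=\Theta_k([u])$, $u\in\A_k$, have total measure $1/p_k$. Let $s\ge1$. If $p_k\nmid s$, then $C_u\cap\sigma^{-s}C_u=\emptyset$ by \eqref{eq:tower}. If $s=p_kn$, then $C_u\cap\sigma^{-s}C_u=\Theta_k([u]\cap\sigma^{-n}[u])$. By \eqref{eq:tower} and Proposition~\ref{prop:key}, in both cases
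\[
\sum_{u\in\A_k}\mu(C_u\cap\sigma^{-s}C_u)\le\frac{2^{1-k}}{p_k}.
\]
If \eqref{eq:pr} holds with a constant $\alpha$, then summing it over the finitely many sets $C_u$ gives $\alpha/p_k\le2^{1-k}/p_k$. As $k$ is arbitrary, $\alpha$ cannot be positive. Thus $\mu$ is not partially rigid.

The uniform measure on a periodic orbit satisfies \eqref{eq:pr} with $\alpha=1$, so $\omega^0$ is not a periodic sequence. By Lemma~\ref{lem:omega}, it is a Toeplitz sequence.

Every word of length $p_k$ in $X$ occurs in $\omega^0=\Theta_k(\omega^k)$. It is therefore determined by two consecutive letters of $\omega^k$ and by its starting position in the image of the first. Since $p_k\ge4^k$,
\begin{equation}\label{eq:count}
P(p_k)\le p_k|\A_k|^2\le p_k\,4^{k+3}\le64\,p_k^2.
\end{equation}
Hence $\frac1{p_k}\log P(p_k)\to0$, and the entropy is zero.
\end{proof}

\section{Further properties}\label{sec:further}

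\subsection{Unique ergodicity, alphabet and complexity}

The proof in \cite{BKOR} yields a uniquely ergodic example. Ours has this property too.

\begin{prop}
The system $(X,\sigma)$ is uniquely ergodic.
\end{prop}

\begin{proof}
Let $\mu$ be an invariant measure. For $u\in\A_{k+1}$ the map $W_u$ is injective on $I_{q_k}$, so \eqref{eq:avg} gives $\mu_k([v])\le1/q_k$ for each of the $q_k+1$ letters $v\in\A_k$. Therefore
\[
\sum_{v\in\A_k}\Bigl|\frac1{q_k}-\mu_k([v])\Bigr|=\frac{q_k+1}{q_k}-1=\frac1{q_k}.
\]
Fix a word $w$. Let $f_k(v)\in[0,1]$ be the number of occurrences of $w$ in the word that $\Theta_k$ substitutes for $v$, divided by $p_k$. At most $|w|$ occurrences of $w$ can start in such a word and run past its end. So by \eqref{eq:tower}, $\mu([w])$ differs from $\sum_v\mu_k([v])f_k(v)$ by at most $|w|/p_k$. Hence
\[
\Bigl|\mu([w])-\frac1{q_k}\sum_{v\in\A_k}f_k(v)\Bigr|\le\frac{|w|}{p_k}+\frac1{q_k}.
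\]
Letting $k\to\infty$ shows that $\mu([w])$ does not depend on $\mu$.
\end{proof}

\begin{rem}
Two letters suffice. Take $q_0=5$, label the letters of $\A_0$ by $0,\dots,5$, and apply to $\omega^0$ the substitution $\kappa(u)=11\,0^{u+1}\,1\,0^{7-u}$ of length eleven. It is injective and preserves the periodicity of all positions. The word $11$ occurs only at the beginnings of blocks, so Lemma~\ref{lem:tower} holds for $\kappa$ as well. The proofs above then apply to $\kappa(\omega^0)$, with $\kappa\circ\Theta_k$ and $11p_k$ in place of $\Theta_k$ and $p_k$.
\end{rem}

\begin{rem}\label{rem:complexity}
Let $n\ge2$ and choose $k\ge1$ with $p_{k-1}<n\le p_k$, where $p_0=1$. By \eqref{eq:count}, $P(n)\le nq_{k-1}4^{k+3}\le n2^{3k+8}$. Also $\log_2n\ge k^2/2$: this is clear for $k=1$, and for $k\ge2$ it follows from $\log_2p_{k-1}\ge(k-1)(k+2)/2$. Thus
\[
P(n)\le n\cdot2^{8+3\sqrt{2\log_2n}}=n^{1+o(1)}.
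\]
Linear growth is impossible. Indeed, Creutz \cite[Theorem~5.1]{Cr} proved that every ergodic measure on a subshift with $\liminf_nP(n)/n<\infty$ is partially rigid.
\end{rem}

\subsection{Skew products}

The original proof passes through a statement on skew products \cite[Theorem~3.6]{BKOR}, which our construction avoids. For completeness we record a short proof of that statement. The idea is the one in \cite{BKOR}, with dominated convergence replacing the estimates.

\begin{prop}
Let $(G,\tau,\lambda)$ be an odometer with its Haar measure, and let $D\subset G$ satisfy $\lambda(D)>0$. Let $(Y,\sigma,\nu)$ be a mixing subshift, where $\nu$ is not a point mass. Then $T(g,y)=(\tau g,\sigma^{\mathbf 1_D(g)}y)$ is not partially rigid for $\lambda\times\nu$.
\end{prop}

\begin{proof}
By ergodicity, $r_n(g)=\sum_{j=0}^{n-1}\mathbf 1_D(\tau^jg)$ tends to infinity for almost every $g$. For $C=G\times B$, mixing and dominated convergence give
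\[
(\lambda\times\nu)(C\cap T^{-n}C)=\int\nu(B\cap\sigma^{-r_n(g)}B)\,d\lambda(g)\longrightarrow\nu(B)^2.
\]
So \eqref{eq:pr} forces $\alpha\le\nu(B)$ whenever $\nu(B)>0$. Such sets $B$ can have arbitrarily small measure: intersect many widely spaced shifts of a set whose measure lies strictly between $0$ and $1$.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item Can the bound in Remark~\ref{rem:complexity} be replaced by any superlinear one? That is, given $f$ with $f(n)/n\to\infty$, is there a Toeplitz system with no partially rigid invariant measure and with $P(n)\le f(n)$ for all large $n$?
\item What is the maximal spectral type of $(X,\sigma,\mu)$, and how does it depend on the assignments $u\mapsto(a_u,b_u)$?
\end{enumerate}

\end{document}
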